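\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1 }}
\newcommand{\RR}{\mathbb R}
\newcommand{\wM}{\widetilde M}
\newcommand{\bM}{\partial_\infty\widetilde M}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\mBM}{m_{\rm BM}}
\newcommand{\N}{\mathscr N}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Perp}{\operatorname{Perp}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\card}{\operatorname{Card}}

\title{Counting common perpendicular arcs without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

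\begin{document}
\maketitle

\begin{abstract}
Parkkonen and Paulin found the asymptotic number of common perpendiculars between two locally convex subsets of a negatively curved manifold. We remove the convexity assumption for smooth submanifolds. The counting formula and the equidistribution of the end vectors hold for generic compact submanifolds. If the limit set is nonplanar, for instance in finite volume, they hold outside a closed set of infinite codimension. In a closed manifold they hold for every pair of compact submanifolds once the superexponentially degenerate arcs are left out. This threshold is optimal, and exponential mixing gives a power saving. The main tool is a Sard theorem for Patterson-Sullivan measures in variable curvature and in any dimension.
\end{abstract}

\section{Introduction}

Let $M=\Ga\backslash\wM$ be a complete connected Riemannian manifold of dimension $n\ge2$, with sectional curvature in $[-b^2,-1]$ and nonelementary fundamental group $\Ga$. We assume throughout that each covariant derivative of the curvature tensor is bounded, and that the Bowen-Margulis measure $\mBM$ is finite and mixing under the geodesic flow $(g^t)_{t\in\RR}$. Up to scaling, every closed negatively curved manifold qualifies. By a {\it submanifold} we mean a boundaryless manifold $D$ of dimension less than $n$ with a smooth ($C^\infty$) immersion into $M$. Its unit normal bundle is denoted by $\nu D$. A {\it common perpendicular} $\alpha$ from $D^-$ to $D^+$ consists of a length $\ell(\alpha)>0$ and vectors $v^\pm_\alpha\in\nu D^\pm$ with $g^{\ell(\alpha)}v^-_\alpha=-v^+_\alpha$ in $T^1M$. Let $\Perp(t)$ be the set of those with $t_0<\ell(\alpha)\le t$, and let $\N_{D^-,D^+}(t)=\card\Perp(t)$. Here $t_0$ is any large enough constant. It discards the short arcs, which may come in continuous families, as between concentric spheres.

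For locally convex subsets, the main theorem of Parkkonen and Paulin \cite{PP1} is
\begin{equation}\label{eq:main}
\lim_{t\to+\infty}e^{-\delta t}\,\N_{D^-,D^+}(t)=
\frac{\|\sigma_{D^-}\|\,\|\sigma_{D^+}\|}{\delta\,\|\mBM\|}\,,
\end{equation}
where $\delta$ is the critical exponent of $\Ga$, the $\sigma_{D^\pm}$ are the skinning measures and $\|\cdot\|$ is the total mass. Convexity ensures that a homotopy class contains at most one common perpendicular. In this paper, we prove Equation \eqref{eq:main} with no convexity, when a class may contain any number of them.

A vector $v\in\nu D$, lifted to $\wM$, points to some $v_+\in\bM$. Its footpoint is a critical point of the restriction to (a local lift of) $D$ of the Busemann function at $v_+$. We call $v$ {\it regular} if this critical point is nondegenerate, and {\it singular} otherwise. The {\it caustic} of a subset of $\nu D$ is the set of endpoints $v_+$ of the lifts of its singular vectors. It is {\it null} if its Patterson-Sullivan measure is zero. The skinning measure $\sigma_D$ is the pullback of the Patterson-Sullivan density to the regular vectors, see Subsection \ref{ss:skin}.

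We say that $v$ has {\it finite type} if the above critical point has finite Milnor number, or if $v_+$ is outside the limit set $\Lambda\Ga$. We say that $D$ has finite type if all its normal vectors do. This is the case for a curve with no contact of infinite order with a horosphere. Finally, $\Lambda\Ga$ is {\it nonplanar} if, for each $\zeta\in\Lambda\Ga$, no nonempty open subset of $\Lambda\Ga-\{\zeta\}$ lies in a $C^2$ hypersurface of $\bM-\{\zeta\}$, identified with a horosphere centred at $\zeta$. This holds if $M$ has finite volume, if $n=2$, or if $\wM$ is symmetric and $\Ga$ is Zariski dense.

\begin{theo}\label{th:count}
Let $D^\pm$ be compact submanifolds of finite type. Assume that $\Lambda\Ga$ is nonplanar, or that the caustics of $\nu D^\pm$ are null. Then $\sigma_{D^\pm}$ are finite and Equation \eqref{eq:main} holds.
\end{theo}

By Proposition \ref{pr:generic}, this covers a residual set of immersions in every $M$. When $\Lambda\Ga$ is nonplanar, it covers an open dense set whose complement has infinite codimension.

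The theorem of \cite{PP1} unified many earlier results, among them those of \cite{Mar,Rob,OS}. Its extensions to Gibbs measures and trees \cite{BPP} and to divergent geodesics \cite{PP2} keep the convexity. The closest work we know that allows nonconvex sets is that of Margulis \cite{Mar} and, for Poincar\'e series, of Dang and Rivi\`ere \cite{DR}. Both require transversality to the stable or unstable foliation, which for normal bundles means that all vectors are regular. For a closed curve in a hyperbolic surface, this forbids the geodesic curvature from ever being $\pm1$. In contrast, let $D^\pm$ be closed curves in a hyperbolic surface of finite area, with geodesic curvatures $k_\pm$ such that $k_\pm^2-1$ has no zero of infinite order. Then
\begin{equation}\label{eq:curves}
\N_{D^-,D^+}(t)\sim\frac{e^t}{\pi\Vol(M)}
\int_{D^-}\max\{1,|k_-|\}\,ds\int_{D^+}\max\{1,|k_+|\}\,ds\,.
\end{equation}

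Theorem \ref{th:count} is the case $\psi^\pm=1$ of the following equidistribution statement, in which $D^\pm$ need not be compact.

\begin{theo}\label{th:equi}
Let $D^\pm$ be submanifolds and let $\Omega^\pm\subset\nu D^\pm$ be open sets of vectors of finite type. Assume that $\Lambda\Ga$ is nonplanar, or that the caustics of $\Omega^\pm$ are null. Then $\sigma_{D^\pm}$ is locally finite on $\Omega^\pm$ and, for all $\psi^\pm\in C_c(\Omega^\pm)$, with $t_0$ depending on their supports,
\begin{equation}\label{eq:equi}
\lim_{t\to+\infty}\delta\,\|\mBM\|\,e^{-\delta t}\sum_{\alpha\in\Perp(t)}
\psi^-(v^-_\alpha)\,\psi^+(v^+_\alpha)=\sigma_{D^-}(\psi^-)\,\sigma_{D^+}(\psi^+)\,.
\end{equation}
\end{theo}

The normal vectors of a totally geodesic submanifold are regular, and so are the outer normal vectors of a convex set with smooth boundary. For them the hypotheses are automatic, and we recover the conclusion of \cite[Thm.~2]{PP1}.

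One would like Equation \eqref{eq:main} to hold for all compact submanifolds of a closed manifold. This is false, but only because of extremely degenerate arcs. Let $\lambda(\alpha)$ be the least absolute value of an eigenvalue of the Hessian of the length of $\alpha$, as a function of its endpoints in $D^-\times D^+$.

\begin{theo}\label{th:all}
Assume that $M$ is closed, or convex cocompact with nonplanar limit set. Let $D^\pm$ be any compact submanifolds. Then $\sigma_{D^\pm}$ are finite, and Equations \eqref{eq:main} and \eqref{eq:equi} hold, for all continuous $\psi^\pm$ on $\nu D^\pm$, in each of the following cases.
\begin{enumerate}
\item[(1)] Only the arcs with $\lambda(\alpha)\ge e^{-A\,\ell(\alpha)}$ are counted, where $A>0$ is any constant.
\item[(2)] The $D^\pm$ have finite type, and all arcs are counted.
\item[(3)] $M$ is locally symmetric, the $D^\pm$ are real analytic, and all isolated arcs are counted.
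\end{enumerate}
If $\mBM$ is exponentially mixing for H\"older functions, then in each case there is $\kappa>0$ such that the error is $\OO(e^{-\kappa t})$ in \eqref{eq:main} and $\OO(e^{-\kappa t}\|\psi^-\|_{\rm Lip}\|\psi^+\|_{\rm Lip})$ in \eqref{eq:equi}.
\end{theo}

Exponential mixing holds on closed surfaces by \cite{Dol}. It holds on all closed $M$ according to the recent preprint \cite[Thm.~C]{Wu}; see also the work of Stoyanov discussed there. The hypothesis of \cite[Thm.~3]{PP1} on the H\"older continuity of the masses of stable and unstable balls is not needed here.

In Section \ref{s:sharp}, we show that the constant $A$ cannot be replaced by any function tending to infinity, and that finite type alone does not suffice in Theorem \ref{th:count}. Our method uses smoothness and compact supports, so it does not apply to the nonsmooth convex sets or to the noncompact counting considered in \cite{PP1}. We do not know whether case (3) extends to all real analytic metrics.

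The proofs rest on the following result.

\begin{theo}\label{th:sard}
If $\Lambda\Ga$ is nonplanar, then the caustic of $\nu D$ is null for every submanifold $D$.
\end{theo}

Sard's theorem does not apply, since the map $v\mapsto v_+$ is in general only H\"older and the measure is in general singular. The nearest result we know is the dynamical Sard theorem of Buzzi, Crovisier and Sarig \cite[Thm.~4.2]{BCS}, for laminations of surfaces with Lipschitz holonomy. We look at the caustic on a sphere of large radius $t$. Following Yomdin's approach to almost critical values \cite{Yom}, we show that in each unit ball it lies exponentially close to $e^{\eps t}$ semialgebraic hypersurfaces, whose degree grows as $\eps\to0$. We then bound the measure of their neighbourhoods with an exponent that does not depend on the degree. For qualitative results on the measure of hypersurfaces, see \cite{FS} in constant curvature and \cite[\S 13.3]{Wu} for closed manifolds.

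\section{Distance functions, critical points and caustics}

Fix $o\in\wM$. For $\xi\in\bM$, let $\xi_t$ be the point at distance $t$ from $o$ on the ray to $\xi$. Let $\beta_\xi(z,z')=\lim_{t\to+\infty}(d(z,\xi_t)-d(z',\xi_t))$ and $\beta_\xi=\beta_\xi(\cdot,o)$. We give $\bM$ the angular distance $\angle_o$. For $\ga\in\Ga-\{e\}$, let $\ell_\ga=d(o,\ga o)$, let $\xi_\ga$ be the endpoint of the ray from $o$ through $\ga o$, and let $\eta_\ga=\xi_{\ga^{-1}}$.

The $C^k$ norms on balls of bounded radius are taken in normal coordinates, in which the metric has uniformly bounded derivatives of every order \cite{Eic}. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Busemann functions and large spheres}

\begin{lemm}\label{le:split}
Fix $R,k\ge1$. Let $z_0,p_0\in\wM$ with $\ell=d(z_0,p_0)\ge2R+1$. Let $\xi,\eta$ be the endpoints of the line through them, beyond $p_0$ and $z_0$ respectively. Then $\beta_\xi(\cdot,z_0)$ has $C^k$ norm $\OO(1)$ on $B(z_0,R)$, and
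$$d(z,p)=\ell+\beta_\xi(z,z_0)+\beta_\eta(p,p_0)+\OO(e^{-\ell/2})$$
in the $C^k$ norm on $B(z_0,R)\times B(p_0,R)$. The constants do not depend on $z_0,p_0$.
\end{lemm}

\dem We first bound the derivatives of $d$ by polynomials in $\ell$. Let $c:[0,1]\to\wM$ be the geodesic from $z$ to $p$. Let $Y$ be an iterated covariant derivative of $c$ with respect to the coordinates of $(z,p)$. Differentiating the geodesic equation gives $Y''+{\rm R}(Y,\dot c)\dot c=Z$. Here $Z$ is a universal polynomial in the derivatives of the curvature tensor ${\rm R}$, in $\dot c$, and in the fields $Y,Y'$ of lower order. As the curvature is nonpositive, $|Y|''\ge-|Z|$ wherever $Y\neq0$. Since $Y(0)$ and $Y(1)$ are bounded, $\max|Y|\le C+\max|Z|$. The equation then bounds $Y''$, and $\max|Y'|\le2\max|Y|+\max|Y''|$. By induction, all these fields are polynomially bounded in $\ell$. So are the derivatives of $d(z,p)=|\dot c|\ge1$.

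By Rauch's theorem, the mixed derivative $\nabla_p\nabla_zd$ has norm at most $1/\sinh d$. Hence
$$E(z,p)=d(z,p)-d(z,p_0)-d(z_0,p)+\ell$$
is $\OO(e^{-\ell})$. By the interpolation inequality $\|E\|_{C^k}\le C\|E\|_{C^0}^{3/4}\|E\|_{C^{4k}}^{1/4}$, its $C^k$ norm is $\OO(e^{-\ell/2})$. Let $p_j$ be the point at distance $j$ from $p_0$ towards $\xi$. For the same reason, $d(\cdot,p_{j+1})-d(\cdot,p_j)-1$ has $C^k$ norm $\OO(e^{-(\ell+j)/2})$. Summing over $j$ gives $\beta_\xi(\cdot,z_0)=d(\cdot,p_0)-\ell+\OO(e^{-\ell/2})$ in $C^k$, and likewise for $\eta$. This proves the second claim. Moving $p_0$ along the ray so that $\ell=2R+1$ gives the first. \cqfd

If $d(\xi_t,\eta_t)\le R$, then up to additive constants both $\beta_\xi$ and $\beta_\eta$ are close to $d(\cdot,\eta_t)$ on $B(o,R)$, by the lemma. Thus
\begin{equation}\label{eq:holder}
d(\xi_t,\eta_t)\le R\quad\Longrightarrow\quad
\|\beta_\xi-\beta_\eta\|_{C^k(B(o,R))}=\OO(e^{-t/2})\,.
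\end{equation}
As $d(\xi_t,\eta_t)\le e^{bt}\angle_o(\xi,\eta)$, the map $\xi\mapsto\beta_\xi$ is H\"older into $C^k(B(o,R))$, with exponent $\frac1{2b}$ for every $k$.

For $t\ge4$, we identify $\bM$ with the sphere $S_t=S(o,t)$ by $\xi\mapsto\xi_t$. Let $d_t$ be its intrinsic distance, with open balls $B_t(\xi,\cdot)$. By Rauch's theorem, the norms of a tangent vector satisfy
\begin{equation}\label{eq:rauch}
e^s\,|\cdot|_t\le|\cdot|_{t+s}\le2\,e^{bs}\,|\cdot|_t\qquad(s\ge0).
\end{equation}
By Lemma \ref{le:split} and the implicit function theorem, the $S_t$ are, on balls of uniform size, graphs with uniformly bounded derivatives. We fix $r>0$ so small that the intrinsic normal coordinates
$$\Theta_{t,\xi}:B(0,6r)\subset\RR^{n-1}\longrightarrow B_t(\xi,6r)$$
are $\frac{11}{10}$-bi-Lipschitz, both for $d_t$ and for $d$. These maps, and the changes of coordinates for a given $t$, have uniformly bounded derivatives. So does $\Theta_{t,\xi}^{-1}\circ\Theta_{t+1,\xi}$, which fixes $0$ and is $\frac12$-Lipschitz by \eqref{eq:rauch}. It follows that for integers $s\ge0$,
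\begin{equation}\label{eq:contract}
\|\Theta_{t,\xi}^{-1}\circ\Theta_{t+s,\xi}\|_{C^k(B(0,r))}\le C_k\,2^{-s}\,.
\end{equation}
Indeed, let $M_i(s)$ be the supremum over $t,\xi$ of the $i$-th derivative. Then $M_1(s)\le2^{-s}$. For $i\ge2$, the chain rule and induction on $i$ give $M_i(s+1)\le\frac12M_i(s)+C4^{-s}$.

\subsection{Perturbing critical points}

Let $\lambda(h,x)$ be the least absolute value of an eigenvalue of the Hessian of a function $h$ at $x\in\RR^q$, with $\lambda=+\infty$ if $q=0$. A critical point is {\it $\rho$-nondegenerate} if $\lambda(h,x)\ge\rho$. It has {\it finite Milnor number} if, in the ring $\mathscr E$ of smooth germs at $x$, the ideal $J(h)$ generated by the first partial derivatives of $h$ contains a power of the maximal ideal $\mathfrak m$.

\begin{lemm}\label{le:crit}
Let $K$ be a compact subset of an open set $U\subset\RR^q$. Let $h$ range over a set of functions on $U$ that is bounded in every $C^k$ norm, and let $0<\rho\le1$.
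\begin{enumerate}
\item[(1)] There are $c,c'>0$ with the following property. If $x\in K$ is a $\rho$-nondegenerate critical point of $h$, and if $\eps=\|F-h\|_{C^2(B(x,c\rho))}\le c'\rho^2$, then $F$ has exactly one critical point in $B(x,c\rho)$. It is $\frac\rho2$-nondegenerate and within $2\eps/\rho$ of $x$.
\item[(2)] For every $a>0$, the function $h$ has $\OO(\rho^{-a})$ $\rho$-nondegenerate critical points in $K$.
\item[(3)] If all critical points of $h$ in $K$ have finite Milnor number, and if $F_i\to h$ in $C^\infty(U)$, then the number of critical points of $F_i$ in $K$ is bounded for large $i$.
\end{enumerate}
\end{lemm}

\dem (1) With $H$ the Hessian of $h$ at $x$, the map $z\mapsto z-H^{-1}\nabla F(z)$ is a $\frac12$-contraction of the ball, and it moves $x$ by at most $\eps/\rho$.

(2) We may assume that $q\ge1$, that $a\le1$ and that $\rho$ is small. Cover $K$ by $\OO(\rho^{-a})$ cubes of side $\rho^{a/q}$. On each tripled cube, $h$ is within $\rho^3$ in $C^2$ norm of a Taylor polynomial whose degree $d$ depends only on $a$ and $q$. By (1), the points to be counted are $c\rho$-separated, and those in one cube give distinct nondegenerate critical points of this polynomial. By B\'ezout's theorem, there are at most $d^q$ of these.

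(3) By compactness, it suffices to work in a small ball around a critical point of $h$, say $0$. There, $x_l^N=\sum_ja_{lj}\partial_jh$ for $1\le l\le q$, for some $N$ and some smooth $a_{lj}$. The critical points of $F_i$ satisfy $x_l^N=e_l(x)$, where $e_l=\sum_ja_{lj}\partial_j(h-F_i)$ tends to $0$ in $C^\infty$. Suppose there are $p+1$ of them, with $p=N^q$. Kergin interpolation \cite{Ker} gives polynomials $\tilde e_l$ of degree at most $p$ that agree with $e_l$ at these points. Their coefficients are $\OO(\|e_l\|_{C^p})$, uniformly in the points. For large $i$, we thus have $|\tilde e_l|<1$ on the closed unit polydisc of $\mathbb C^q$. By Rouch\'e's theorem in several variables, the system $z_l^N=\tilde e_l(z)$ has at most $N^q$ solutions there, a contradiction. \cqfd

\subsection{Skinning measures of submanifolds}\label{ss:skin}

Let $(\mu_z)_{z\in\wM}$ be the Patterson-Sullivan density. These finite measures have support $\Lambda\Ga$ and satisfy $\ga_*\mu_z=\mu_{\ga z}$ and $d\mu_z(\xi)=e^{-\delta\beta_\xi(z)}d\mu(\xi)$, where $\mu=\mu_o$. With $\pi$ the footpoint map, $\mBM$ lifts to the measure $d\widetilde m(v)=d\mu_{\pi v}(v_-)\,d\mu_{\pi v}(v_+)\,dt$ on $T^1\wM$.

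We will use Sullivan's shadow lemma (see \cite{Rob}): for large $R$, the shadow of $B(\ga o,R)$ seen from $o$ has $\mu$-measure at least $c\,e^{-\delta\ell_\ga}$. The shadows with $|\ell_\ga-t|\le C$ have bounded overlap, so there are $\OO(e^{\delta t})$ such $\ga$.

A {\it patch} of a $q$-dimensional submanifold $D$ is a pair $(f,K)$ as follows. The map $f:U\to\wM$ is an embedding of an open ball of $\RR^q$, extending to an embedding of a larger ball, which lifts a local parametrisation of $D$. The set $K\subset U$ is a closed ball. Let $h_\xi=\beta_\xi\circ f$, and let $v(x,\xi)$ be the unit vector at $f(x)$ pointing to $\xi$. This vector is normal exactly when $\nabla h_\xi(x)=0$. By Lemma \ref{le:crit} (1), the map $v\mapsto v_+$ is a local homeomorphism on the open set of regular vectors. We define the {\it skinning measure} over the patch by
$$\int\psi\,d\sigma_D=\int_{\bM}\sum_x\psi(v(x,\xi))\,e^{-\delta h_\xi(x)}\,d\mu(\xi)\,,$$
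where $x$ runs over the nondegenerate critical points of $h_\xi$. By equivariance, these local measures glue to a measure on $\nu D$. Let
$$\Delta(\xi)=\min\Big\{1,\ \min_{x\in K}\big(|\nabla h_\xi(x)|+\lambda(h_\xi,x)\big)\Big\}.$$
This is a Lipschitz function of $h_\xi\in C^2(K)$. The caustic of $\nu D$ is the union of the sets $\{\Delta=0\}$ over countably many patches.

\begin{prop}\label{pr:generic}
Let $D$ be compact. In the space of smooth immersions $D\to M$, those of finite type form an open dense set. Moreover, every smooth family of immersions indexed by a cube $[0,1]^N$ is a limit of families all of whose members have finite type. The immersions with null caustic form a residual set.
\end{prop}

\dem Let $\Sigma_k$ be the algebraic set of $k$-jets of germs $h$ with $\dim\mathscr E/(J(h)+\mathfrak m^k)\ge k$. By Nakayama's lemma, $\Sigma_{k+1}$ projects into $\Sigma_k$, and a germ is critical with infinite Milnor number exactly when its jets lie in all the $\Sigma_k$. This condition is closed, so the compactness of $\nu D$ gives openness.

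The codimension of $\Sigma_k$ tends to infinity, a fact due to Tougeron \cite{Tou}. Indeed, if $h$ is a polynomial of degree at most $k$, then $h+\sum_l x_l^{k+1}$ has finite Milnor number. So for large $k'$, the set $\Sigma_{k'}$ contains the preimage of no irreducible component of $\Sigma_k$. Fix $k$ such that this codimension is some $p>N'=N+q+2b(n-1)$.

Perturb the family $(f_s)$ into $f_{s,w}=\exp_{f_s}(\sum_iw_iV_i)$, where the $V_i$ are finitely many vector fields along the family whose $k$-jets in $x$ span all $k$-jets at each $(s,x)$. We work in one of finitely many patches. As $|\nabla\beta_\xi|=1$, the map $w\mapsto j^k_x(\beta_\xi\circ f_{s,w})$ is a submersion near $w=0$, uniformly in $(s,x,\xi)$. For a given triple $(s,x,\xi)$, the set of small $w$ for which this jet is within $\eps$ of $\Sigma_k$ therefore has volume $\OO(\eps^p)$. By \eqref{eq:holder}, $\OO(\eps^{-N'})$ triples suffice to approximate all these jets within $\eps$. Letting $\eps\to0$, we see that for almost every small $w$, no jet lies in $\Sigma_k$.

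Now take $N=0$. For each $\xi$, the parametric Sard theorem shows that $\Delta(\xi)>0$ for almost every small $w$. By Fubini's theorem, $\mu\{\Delta=0\}=0$ for almost every small $w$. As each condition $\mu\{\Delta=0\}<1/j$ is open, the last claim follows. \cqfd

\section{A Sard theorem for Patterson-Sullivan measures}

In this section, $\Lambda\Ga$ is nonplanar.

\subsection{Nonplanar limit sets}

We first justify the examples in the introduction. If $M$ has finite volume, then $\Lambda\Ga=\bM$. If $n=2$, hypersurfaces are discrete while $\Lambda\Ga$ is perfect. Let $\wM$ be symmetric, and suppose that a $C^2$ function $\varphi$ with $d\varphi\ne0$ vanishes on an open piece of $\Lambda\Ga$. This piece contains the attracting point of a loxodromic $\ga\in\Ga$. In horospherical coordinates, $\ga$ is a rotation composed with $(z,w)\mapsto(sz,s^2w)$, where $0<s<1$. For $i=1$ or $i=2$, a subsequence of $(s^{-ij}\varphi\circ\ga^j)_j$ tends to a nonzero polynomial, which vanishes on $\Lambda\Ga-\{\infty\}$. So $\Ga$ is not Zariski dense.

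Fix $R_0$ such that the vectors based within $R_0$ of the image of $o$ carry more than $\frac45$ of the mass of $\mBM$. An integer $j$ is {\it thick} for $\xi$ if $d(\xi_j,\Ga o)\le R_0+2$. For an integer $t$ and for $T>0$, let $Y(t,T)$ be the set of $\xi\in\Lambda\Ga$ such that, for every integer $N\ge T$, at least $\frac34N$ integers in $[t,t+N[$ are thick. This set increases with $T$.

For $\mu$-almost every $\xi$, the ray to $\xi$ is asymptotic to an orbit satisfying Birkhoff's theorem for the above set of vectors. Then at most $N/5+o(t+N)$ integers in $[t,t+N[$ fail to be thick. Hence
\begin{equation}\label{eq:birk}
\lim_{t\to+\infty}\mu\big(\Lambda\Ga-Y(t,ct)\big)=0\quad\text{for every }c>0.
\end{equation}
If $M$ is convex cocompact (or closed), we take $R_0$ so large that $Y(t,T)=\Lambda\Ga$ for all $t,T$.

Let $B=4(b+2)$ and fix $k\ge3$ with $2^{k-1}\ge e^{B+1}$. For $\varphi\in C^k(B(0,r))$, let $[\varphi]$ be the largest absolute value at $0$ of its derivatives of order at most $k-2$.

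\begin{lemm}\label{le:hole}
For every $\eps_0>0$, there is $\theta>0$ with the following property. If $j\ge1/\theta$ is thick for $\xi\in\Lambda\Ga$, if $\|\varphi\|_{C^k}=1$ and if $[\varphi]\ge\eps_0$, then
$$\mu\big\{\Theta_{j,\xi}(u):|u|<r/2,\ |\varphi(u)|\ge\theta\big\}\ge\theta\,\mu(B_j(\xi,6r))\,.$$
\end{lemm}

\dem Suppose that $(j_i,\xi^i,\varphi_i)$ is a counterexample for $\theta=1/i$. Choose $\ga_i\in\Ga$ such that $z_i=\ga_i\xi^i_{j_i}$ stays bounded. After extraction, $z_i$ converges, $\ga_io\to\zeta\in\Lambda\Ga$, and $\varphi_i\to\varphi$ in $C^{k-1}$. Also, the maps $\ga_i\Theta_{j_i,\xi^i}$ converge smoothly to a chart $\Theta$ of a horosphere centred at $\zeta$, which we identify with $\bM-\{\zeta\}$. The set $L=\Theta^{-1}(\Lambda\Ga)\cap B(0,r/2)$ contains $0$, since $\Theta(0)=\lim\ga_i\xi^i$.

Suppose that $\varphi$ vanishes on $L$. Since $[\varphi]\ne0$, there is a least order $l\le k-2$ of a derivative of $\varphi$ not vanishing identically on $L$. Then some derivative of order $l-1$ is a $C^2$ function that vanishes on $L$ and has nonzero differential at a point of $L$. This contradicts nonplanarity.

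So there are $c>0$ and a compact neighbourhood $V\subset\Theta(B(0,r/2))$ of a point of $\Lambda\Ga$ on which $|\varphi\circ\Theta^{-1}|\ge c$. The rays from $\ga_io$ to the points of $V$ converge uniformly on compact sets to the lines from $\zeta$. Hence, for large $i$, the set in the statement contains $\ga_i^{-1}V$. On $B_j(\xi,6r)$, the measure $\mu$ is comparable to $e^{-\delta j}\mu_{\xi_j}$, with uniform constants. The ratio of the two measures in the statement is thus at least $c\,\mu_{z_i}(V)/\|\mu_{z_i}\|$. This is bounded below, a contradiction. \cqfd

\subsection{Neighbourhoods of hypersurfaces}

The next proof is a mean porosity argument, in the spirit of \cite{KR}.

\begin{prop}\label{pr:hyp}
There are $a_0,t_1,C>0$ with the following property. Let $t\ge t_1$ and $N\ge1$ be integers, let $\omega\in\bM$, and let $\|\varphi\|_{C^k(B(0,2r))}\le1$. Then the set
$$E=Y(t,N)\cap\big\{\Theta_{t,\omega}(u):|u|<r,\ |\varphi(u)|\le e^{-(b+2)N},\ |d\varphi(u)|\ge e^{-N}\big\}$$
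satisfies $\mu(E)\le C\,e^{-a_0N}\mu(B_t(\omega,2r))$.
\end{prop}

\dem We may assume that $N$ is large. We view $\varphi$ as a function on $B_t(\omega,2r)$.

\step{Step 1: Many scales are not flat.} Fix $\xi\in E$. For $j\ge t$, let $\varphi_j=\varphi\circ\Theta_{j,\xi}$ on $B(0,r)$ and $m_j=\|\varphi_j\|_{C^k}$. Write $\varphi_j$ as its Taylor polynomial of degree $k-2$ plus a remainder. For $i\le k-1$, the $i$-th derivative of the remainder at $u$ is $\OO(m_j|u|^{k-1-i})$. By \eqref{eq:contract} and the chain rule, there is a uniform $C_0\ge1$ with
\begin{equation}\label{eq:LY}
m_{j+s}\le C_0\big([\varphi_j]+2^{-(k-1)s}m_j\big)\le2C_0\,m_j\qquad(s\ge0).
\end{equation}
In particular $m_j\le C$. By \eqref{eq:rauch} and the lower bound on $d\varphi$ at $\xi$,
\begin{equation}\label{eq:low}
m_j\ge c\,e^{-N-b(j-t)}\,.
\end{equation}

Fix an integer $s$ with $e^s\ge2C_0$, and let $\eps_0=e^{-Bs}/(2C_0)$. Call $j$ {\it flat} if $[\varphi_j]<\eps_0m_j$. By \eqref{eq:LY} and the choice of $k$, we have $m_{j+s}\le e^{-Bs}m_j$ if $j$ is flat, and $m_{j+s}\le e^sm_j$ always. If $N'$ integers in $[t,t+N[$ are flat, then
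$$sN-BsN'\ge\sum_{j=t}^{t+N-1}\log\frac{m_{j+s}}{m_j}
=\sum_{i=0}^{s-1}\log\frac{m_{t+N+i}}{m_{t+i}}\ge-s(b+1)N-C\,.$$
Thus $N'\le N/4+C\le N/2$. So at least $N/4$ integers in $[t,t+N[$ are thick and not flat. We call them {\it good} for $\xi$.

\step{Step 2: Construction of holes.} Let $\theta$ be given by Lemma \ref{le:hole}, and take $t_1\ge\max\{4,1/\theta\}$. If $j$ is good for $\xi$, then the set $H=\{\zeta\in B_j(\xi,r/2):|\varphi(\zeta)|\ge\theta m_j\}$ satisfies $\mu(H)\ge\theta\,\mu(B_j(\xi,6r))$. By \eqref{eq:low}, we have $|\varphi|\le\theta m_j/2$ on $E$. Since $\varphi/m_j$ is uniformly Lipschitz on $B_j(\xi,r)$,
\begin{equation}\label{eq:whit}
c\le d_j(\zeta,E)\le r\quad\text{for all }\zeta\in H.
\end{equation}

For each $j$, choose a maximal $2r$-separated subset, for $d_j$, of the points of $E$ for which $j$ is good. This gives finitely many pairs $i=(j,\xi)$, with balls $B_i=B_j(\xi,2r)$ and holes $H_i\subset B_t(\omega,2r)$. Holes with the same time $j$ are disjoint. By \eqref{eq:whit} and $d_{j+1}\ge e\,d_j$, a point lies in holes of boundedly many times. So the $H_i$ have bounded overlap.

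\step{Step 3: Conclusion.} Write $i\to i'$ if $B_{i'}$ meets $B_i$ and the time of $i'$ is at least that of $i=(j,\xi)$. In that case $H_{i'}\subset B_j(\xi,6r)$. Using $\mu(B_{i'})\le\mu(H_{i'})/\theta$, the bounded overlap, and $\mu(B_j(\xi,6r))\le\mu(B_i)/\theta$, we get a uniform $C_1$ with
$$\sum_{i':\,i\to i'}\mu(B_{i'})\le C_1\,\mu(B_i)\qquad\text{and}\qquad
\sum_i\mu(B_i)\le C_1\,\mu(B_t(\omega,2r))\,.$$
Let $X$ be the sum of the characteristic functions of the $B_i$. Ordering the factors by time, for $p\ge1$ we have
$$\int X^p\,d\mu\le p!\sum_{i_1\to\dots\to i_p}\mu(B_{i_p})\le p!\,C_1^p\,\mu(B_t(\omega,2r))\,.$$
Hence $\int(e^{X/(2C_1)}-1)\,d\mu\le\mu(B_t(\omega,2r))$. As $X\ge N/4$ on $E$, the result follows. \cqfd

A semialgebraic set has {\it complexity at most $d$} if it is a Boolean combination of at most $d$ sign conditions on polynomials of degree at most $d$. Projections, closures and cell decompositions produce sets whose number and complexity are bounded in terms of $d$. The frontier $\overline Z-Z$ of a nonempty semialgebraic set $Z$ has smaller dimension than $Z$. See \cite{BCR} for these facts. In the next statement, it is essential that $a_1$ does not depend on $d$.

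\begin{prop}\label{pr:semi}
There is $a_1>0$ such that for every $d$ there is $C_d$ with the following property. Let $Z\subset\overline B(0,2r)$ be semialgebraic, of complexity at most $d$ and of dimension less than $n-1$. Then for all integers $t\ge t_1$, all $T\ge1$ and all $\omega\in\bM$,
$$\mu\Big(Y(t,a_1T)\cap\big\{\Theta_{t,\omega}(u):|u|<r,\ d(u,Z)\le e^{-T}\big\}\Big)
\le C_d\,e^{-a_1T}\mu(B_t(\omega,2r))\,.$$
\end{prop}

\dem We use induction on $i=\dim Z$, starting from the empty set. Let $a'$ be an exponent valid in lower dimensions. We may assume that $T$ is large in terms of $d$.

We decompose $Z$ in the manner of \cite{Gro,KP}. Split its smooth $i$-dimensional part according to the coordinate $i$-plane onto which the tangent space projects with largest Jacobian, then refine by a cell decomposition. We get a set $Z'$ of dimension less than $i$ and of bounded complexity, and boundedly many pieces covering $Z-Z'$. After a permutation of the coordinates $u=(u',u'')$, each piece is the graph of a $C^{k+1}$ map $y$ on an open set $U\subset\RR^i$, with $|dy|\le C$. We may require that each partial derivative of order at most $k+1$ of its first component $y_1$ has constant sign. We add the frontiers of these graphs to $Z'$.

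Let $\varrho(u')$ be the distance from $u'$ to the complement of $U$. Lifting a segment to the graph shows that $d((u',y(u')),Z')\le C\varrho(u')$. Each derivative of $y_1$ of order less than $k$ is convex or concave along coordinate segments in $U$. A convex or concave function $h$ on $[-s,s]$ satisfies $|h'(0)|\le2\max|h|/s$. By induction, the derivatives of $y_1$ of order $l\le k$ are $\OO(\varrho^{-l})$.

Let $\eps=\frac1{2k(b+3)}$ and $s=e^{-\eps T}$. Take a smooth function $\chi$ equal to $1$ on $\{\varrho\ge s\}$ and to $0$ on $\{\varrho\le s/2\}$, with $l$-th derivatives $\OO(s^{-l})$. (If $i=0$, take $\chi=1$.) For small $c$, the function
$$\varphi(u)=c\,s^k\big(u''_1-\chi(u')\,y_1(u')\big)$$
has $C^k$ norm at most $1$, and $|d\varphi|\ge cs^k\ge e^{-N}$ with $N=\lceil T/(b+3)\rceil$.

Let $u$ be within $e^{-T}$ of the graph. If $d(u,Z')>e^{-\eps T/2}$, then $\varrho(u')\ge2s$, so $|\varphi(u)|\le Ce^{-T}\le e^{-(b+2)N}$. Proposition \ref{pr:hyp} bounds the measure of these points. The induction hypothesis, with $\eps T/2$ in place of $T$, bounds the measure of the others. We may take $a_1=\min\{\frac{a'\eps}2,\frac{a_0}{b+3},\frac1{b+3}\}$. \cqfd

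\subsection{The measure of caustics}

Fix a patch $(f,K)$ of dimension $q\ge1$. (If $q=0$, then $\Delta=1$.)

\begin{lemm}\label{le:cover}
For every $\eps\in\;]0,1]$, there are $d,C$ with the following property. For all large $t$ and all $\omega\in\bM$, there are at most $Ce^{\eps t}$ semialgebraic sets $Z\subset\overline B(0,2r)$, of complexity at most $d$ and of dimension less than $n-1$, such that every $u_0\in B(0,r)$ with $\Delta(\Theta_{t,\omega}(u_0))\le e^{-(2b+2)t}$ is within $e^{-t/n}$ of one of them.
\end{lemm}

\dem Let $\rho=e^{-(2b+2)t}$ and view $\Theta=\Theta_{t,\omega}$ as a map into $S_t$. Let
$$G(x,u)=\nabla_x\,d(f(x),\Theta(u))\in\RR^q\,.$$
By Lemma \ref{le:split}, the derivatives of $G$ of each order are bounded uniformly in $t$ and $\omega$. Cover $K\times B(0,3r/2)$ by $\OO(e^{\eps t})$ cubes of side $e^{-\eps t/(q+n-1)}$. On each tripled cube, $G$ is within $\rho$ in $C^2$ norm of a Taylor polynomial $P$, whose degree does not depend on $t$.

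\step{Step 1: An almost critical point.} Let $\xi=\Theta(u_0)$ with $\Delta(\xi)\le\rho$. There are $x\in K$ and a unit vector $a\in\RR^q$ with $|\nabla h_\xi(x)|\le\rho$ and $|\nabla^2h_\xi(x)a|\le\rho$. For $z$ in a fixed ball containing $o$ and the patch, the ray from $z$ to $\xi$ crosses $S_t$ once, almost orthogonally. The derivative in $z$ of the crossing point is the projection to $S_t$, along the ray, of a normal stable Jacobi field. It is therefore $\OO(e^{-t})$. Let $\Theta(p(x'))$ be the crossing point for $z=f(x')$. Then $|dp|=\OO(e^{-t})$ and $u_1=p(x)=u_0+\OO(e^{-t})$. We differentiate the identity $G(x',p(x'))=\nabla h_\xi(x')$. With $w=dp_x(a)$, we get
$$|G(x,u_1)|\le\rho,\qquad|dG_{(x,u_1)}(a,w)|\le\rho,\qquad|w|=\OO(e^{-t})\,.$$

The components of $G(x,u)$ are $-\langle v,\partial_lf\rangle$, where $v$ is the unit vector at $f(x)$ pointing to $\Theta(u)$. By Rauch's theorem, the differential of $u\mapsto v$ is an isomorphism onto $v^\perp$, with inverse of norm $\OO(e^{bt})$. At $u_1$, the vector $v$ is almost normal to the patch. So $\partial_uG(x,u_1)$ has a right inverse of norm $\OO(e^{bt})$.

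\step{Step 2: Passing to the polynomial.} Let $P$ correspond to a cube containing $(x,u_1)$. Then $\partial_uP(x,u_1)$ also has a right inverse $I$ of norm $\OO(e^{bt})$. Since $e^{2bt}\rho=e^{-2t}$, the map $y\mapsto y-P(x,u_1+Iy)$ is a $\frac12$-contraction of $\{|y|\le4\rho\}$. This gives $u_2=u_1+\OO(e^{bt}\rho)$ with $P(x,u_2)=0$. At $(x,u_2)$, we have $|dP(a,w)|=\OO(e^{bt}\rho)$, and $\partial_uP$ still has a right inverse of norm $\OO(e^{bt})$. Changing $w$ by $\OO(e^{-2t})$, we obtain $dP(a,w)=0$.

Thus, for a uniform $C_2$, the point $(x,u_2)$ belongs to the following set $V$. It consists of the points of the tripled cube at which $P=0$, $dP$ is onto, and $\ker dP$ contains a vector $(a,w)$ with $|a|=1$ and $|w|\le C_2e^{-t}$.

\step{Step 3: Conclusion.} The points of the tripled cube at which $P=0$ and $dP$ is onto form a manifold of dimension $n-1$. Its volume is bounded, by B\'ezout's theorem applied to its projections to the coordinate $(n-1)$-planes. On it, the projection $(x,u)\mapsto u$ is $1$-Lipschitz, with Jacobian at most $C_2e^{-t}$ along $V$. So the image $W$ of $V$ has volume $\OO(e^{-t})$. Each point of $W$, in particular $u_2$, is therefore within $\OO(e^{-t/(n-1)})$ of the topological boundary $Z$ of $W$. The set $Z$ is semialgebraic, of bounded complexity and of dimension less than $n-1$. As $u_2=u_0+\OO(e^{-t})$, the result follows. \cqfd

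The next result contains Theorem \ref{th:sard}.

\begin{theo}\label{th:quant}
For every patch, $\mu\{\Delta=0\}=0$. If $M$ is convex cocompact or closed, there is $a_2>0$ such that $\mu\{\Delta\le\rho\}=\OO(\rho^{a_2})$.
\end{theo}

\dem Let $\omega$ range over a maximal $r$-separated set for $d_t$. The balls $B_t(\omega,r)$ cover $\bM$, and the balls $B_t(\omega,2r)$ have bounded overlap. Apply Lemma \ref{le:cover} with $\eps=a_1/(2n)$, then Proposition \ref{pr:semi} with $T=t/n$, and sum over $Z$ and $\omega$. We get
$$\mu\big(Y(t,a_1t/n)\cap\{\Delta\le e^{-(2b+2)t}\}\big)=\OO(e^{-a_1t/(2n)})\,.$$
The first claim follows from \eqref{eq:birk}. In the second, $Y(t,a_1t/n)=\Lambda\Ga$. \cqfd

\section{Counting and equidistribution in finite type}

We no longer assume that $\Lambda\Ga$ is nonplanar.

\subsection{Equidistribution of orbit points}

By {\it exponential mixing} we mean that the correlations of H\"older functions supported in a given compact subset of $T^1M$ decay exponentially, with a bound proportional to their H\"older norms. By smoothing, the exponent of regularity does not matter. The first claim below is Roblin's theorem \cite[Th\'eo.~4.1.1]{Rob}. We adapt his argument in order to get the rate.

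\begin{prop}\label{pr:orbit}
For every $\Psi\in C_c(\bM\times\bM\times\RR)$,
$$\lim_{t\to+\infty}\|\mBM\|\,e^{-\delta t}\sum_\ga\Psi(\xi_\ga,\eta_\ga,\ell_\ga-t)
=\int\Psi(\xi,\eta,s)\,e^{\delta s}\,d\mu(\xi)\,d\mu(\eta)\,ds\,.$$
Under exponential mixing, there is $\kappa_0>0$ such that, for $\Psi$ supported in a fixed compact set, the error is $\OO(e^{-\kappa_0t})$ times the $\frac1{2b}$-H\"older norm of $\Psi$.
\end{prop}

\dem Normalising $\max\{0,\angle_o(\zeta,\xi)-c\}$ for a small $c$, we get a Lipschitz function $W\ge0$ that vanishes near the diagonal and satisfies $\int W(\zeta,\xi)\,d\mu(\zeta)=1$ for all $\xi$. For $i=1,2$, let $\psi_i$ be Lipschitz on $\bM$, and let $\phi_i$ be Lipschitz on $\RR$ with support in a fixed compact set. Let $L$ be the product of the four Lipschitz norms. The function
$$\Phi_i(v)=\psi_i(v_+)\,W(v_-,v_+)\,\phi_i(\beta_{v_+}(\pi v))\,e^{\delta\beta_{v_-}(\pi v)}$$
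is H\"older on $T^1\wM$, with support in a fixed compact set. Its integral is $\mu(\psi_i)\int\phi_i(s)e^{-\delta s}ds$.

Given $\ga$ and $t$, let $w=-\ga^{-1}g^tv$, $\tau=\beta_{v_+}(\pi v)$ and $\tau'=\beta_{w_+}(\pi w)$. The triple $(v_-,w_-,\tau)$ determines $v$, and
$$d\widetilde m(v)=e^{-\delta(\beta_{v_-}(\pi v)+\beta_{w_-}(\pi w)+t)}\,d\mu(v_-)\,d\mu(w_-)\,d\tau\,.$$
Hence $e^{\delta t}\int\Phi_1(v)\Phi_2(w)\,d\widetilde m(v)$ equals
$$\int\psi_1(v_+)\psi_2(w_+)W(v_-,v_+)W(w_-,w_+)\phi_1(\tau)\phi_2(\tau')\,d\mu(v_-)\,d\mu(w_-)\,d\tau\,.$$
Replace $v_+,w_+,\tau'$ in this integrand by $\xi_\ga,\eta_\ga,t-\ell_\ga-\tau$. If either the old or the new integrand is nonzero, then $\ell_\ga=t+\OO(1)$, and $\pi v,\pi w$ are at bounded distance from $o$. (For the new one, the broken geodesic $v_-,o,\ga o,v_+$ has angles bounded below, so the line of $v$ passes near $o$ and $\ga o$.) By Lemma \ref{le:split} and \eqref{eq:holder}, each replacement then moves its argument by $\OO(e^{-t/2})$. The integral is therefore
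$$\psi_1(\xi_\ga)\,\psi_2(\eta_\ga)\,(\phi_1*\phi_2)(t-\ell_\ga)+\OO(Le^{-t/2})\,,$$
and only $\OO(e^{\delta t})$ elements $\ga$ contribute.

The sum over $\ga$ of $\int\Phi_1(v)\Phi_2(w)\,d\widetilde m(v)$ is a correlation at time $t$ on $T^1M$. Mixing thus gives the result for $\Psi=\psi_1(\xi)\psi_2(\eta)(\phi_1*\phi_2)(-s)$, with error $\OO(Le^{-ct})$ in the exponential case.

Both sides of the formula are $\OO(\|\Psi\|_\infty)$. Using partitions of unity of mesh $\eps$ and an approximate identity $\phi_2$ of width $\eps$, we approximate any $\Psi$ uniformly by linear combinations of such products. The number of terms and the norms $L$ are polynomial in $1/\eps$. For H\"older $\Psi$, the uniform error is $\OO(\eps^{1/(2b)})$ times its norm, and we take for $\eps$ a small power of $e^{-t}$. \cqfd

\subsection{Equidistribution of the end vectors}\label{ss:proof}

\noindent{\bf Proof of Theorems \ref{th:count} and \ref{th:equi}. } By Theorem \ref{th:sard}, the caustics of $\Omega^\pm$ are null under either hypothesis.

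\step{Step 1: Reduction to patches.} By approximation and partitions of unity, we may assume that $\psi^\pm$ are nonnegative and Lipschitz, with small supports. There are then patches $(f^\pm,K^\pm)$ and compact sets $Q^\pm\subset\bM$ with two properties. The vectors in the support of $\psi^\pm$ lie over the interior of $K^\pm$ and point to the interior of $Q^\pm$. Every normal vector over $K^\pm$ that points to $Q^\pm$ belongs to $\Omega^\pm$.

The long common perpendiculars between the two patches correspond bijectively to the triples $(\ga,x,y)$, where $\ga\in\Ga$ and $(x,y)$ is a critical point of $F_\ga(x,y)=d(f^-(x),\ga f^+(y))$. By Lemma \ref{le:split}, in every $C^k$ norm,
\begin{equation}\label{eq:F}
F_\ga(x,y)=\ell_\ga+h^-_{\xi_\ga}(x)+h^+_{\eta_\ga}(y)+\OO(e^{-\ell_\ga/2})\,.
\end{equation}
For a Lipschitz function $\phi$ with support in $[-2,1]$, let
$$S(t)=\sum_\alpha\psi^-(v^-_\alpha)\,\psi^+(v^+_\alpha)\,\phi(\ell(\alpha)-t)\,.$$
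We will prove that
\begin{equation}\label{eq:smooth}
\lim_{t\to+\infty}\|\mBM\|\,e^{-\delta t}S(t)=\sigma_{D^-}(\psi^-)\,\sigma_{D^+}(\psi^+)\int\phi(s)\,e^{\delta s}ds\,.
\end{equation}
Equation \eqref{eq:equi} follows by squeezing the characteristic function of $]-1,0]$ between such functions $\phi$, and summing over $t,t-1,\dots$ For large $t$, the only $\ga$ contributing to $S(t)$ are in
$$\Ga_t=\{\ga:|\ell_\ga-t|\le C,\ \xi_\ga\in Q^-,\ \eta_\ga\in Q^+\}\,.$$

\step{Step 2: Bounded multiplicities.} Let $n_\ga$ be the number of critical points of $F_\ga$ in $K^-\times K^+$. We claim that $n_\ga$ is bounded for $\ga\in\Ga_t$ and $t$ large. Otherwise there are $\ga_i$ in these sets with $\ell_{\ga_i}\to\infty$ and $n_{\ga_i}\to\infty$. After extraction, $\xi_{\ga_i}\to\xi\in Q^-\cap\Lambda\Ga$ and $\eta_{\ga_i}\to\eta\in Q^+\cap\Lambda\Ga$. By \eqref{eq:F}, the functions $F_{\ga_i}-\ell_{\ga_i}$ converge smoothly to $h^-_\xi(x)+h^+_\eta(y)$. All critical points of this function in $K^-\times K^+$ have finite Milnor number, which contradicts Lemma \ref{le:crit} (3).

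The same argument bounds the number of critical points of $h^\pm_\xi$ in $K^\pm$ for $\xi\in Q^\pm\cap\Lambda\Ga$. So $\sigma_{D^\pm}$ is locally finite on $\Omega^\pm$.

\step{Step 3: Away from the caustics.} Let $e^{-t/8}\le\rho\le\frac12$. Let $\chi$ be equal to $0$ on $[0,1]$, to $1$ on $[2,+\infty[$, and affine in between. Let $\chi^\pm_\rho=\chi(\Delta^\pm/\rho)$ and
$$\Psi_\rho(\xi,\eta,s)=\chi^-_\rho(\xi)\chi^+_\rho(\eta)\sum_{x,\,y}
\psi^-(v(x,\xi))\,\psi^+(v(y,\eta))\,\phi\big(s+h^-_\xi(x)+h^+_\eta(y)\big)\,,$$
where $x\in K^-$ and $y\in K^+$ run over the critical points of $h^-_\xi$ and $h^+_\eta$. Let $L$ be the product of the Lipschitz norms of $\psi^-,\psi^+,\phi$. Where the cutoffs are nonzero, these critical points are $\rho$-nondegenerate. By Lemma \ref{le:crit}, there are $\OO(\rho^{-1})$ terms, and a perturbation of $C^2$ size $\eps\le c\rho^2$ moves the points by $\OO(\eps/\rho)$. With \eqref{eq:holder}, this shows that $\Psi_\rho$ has $\frac1{2b}$-H\"older norm $\OO(L\rho^{-C})$.

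Let $\Delta_\ga=\min\{\Delta^-(\xi_\ga),\Delta^+(\eta_\ga)\}$, and suppose that $\ga\in\Ga_t$ and $\Delta_\ga\ge\rho$. The function $h=h^-_{\xi_\ga}(x)+h^+_{\eta_\ga}(y)$ satisfies $|\nabla h|+\lambda(h,\cdot)\ge\Delta_\ga$ on $K^-\times K^+$. By \eqref{eq:F}, for large $t$,
\begin{equation}\label{eq:nondeg}
\text{all critical points of $F_\ga$ in $K^-\times K^+$ are $\tfrac12\Delta_\ga$-nondegenerate.}
\end{equation}
We apply Lemma \ref{le:crit} (1) in both directions. It matches the critical points of $F_\ga$ and of $h$ near the footpoints of the supports of $\psi^\pm$. Under this matching, the end vectors differ from $v(x,\xi_\ga),v(y,\eta_\ga)$, and the length differs from $\ell_\ga+h(x,y)$, by $\OO(e^{-t/2}/\rho)$.

We split the contribution of each $\ga$ to $S(t)$ with the weights $\chi^-_\rho(\xi_\ga)\chi^+_\rho(\eta_\ga)$ and $1-\chi^-_\rho(\xi_\ga)\chi^+_\rho(\eta_\ga)$. This gives
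\begin{equation}\label{eq:dec}
S(t)=\sum_\ga\Psi_\rho(\xi_\ga,\eta_\ga,\ell_\ga-t)+\OO\big(L\rho^{-2}e^{(\delta-1/2)t}+L\,R_\rho(t)\big)\,,
\end{equation}
where $R_\rho(t)$ is the sum of the $n_\ga$ over the $\ga\in\Ga_t$ with $\Delta_\ga\le2\rho$.

\step{Step 4: Conclusion.} Fix $\rho$. Apply Proposition \ref{pr:orbit} to continuous functions decreasing to the characteristic function of a compact set. With Step 2, we get
$$\limsup_{t\to+\infty}e^{-\delta t}R_\rho(t)\le C\sum_\pm\mu\big(Q^\pm\cap\{\Delta^\pm\le2\rho\}\big)\,.$$
This tends to $0$ with $\rho$, because $Q^\pm\cap\{\Delta^\pm=0\}$ lies in the caustic of $\Omega^\pm$. For the same reason, and by dominated convergence, $\int\Psi_\rho\,e^{\delta s}d\mu\,d\mu\,ds$ tends to the right side of \eqref{eq:smooth}. Hence \eqref{eq:smooth} follows from \eqref{eq:dec} and Proposition \ref{pr:orbit}, letting $t\to+\infty$ and then $\rho\to0$. \cqfd

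\section{Arbitrary submanifolds and error terms}

\noindent{\bf Proof of Theorem \ref{th:all}. } We keep the notation of Subsection \ref{ss:proof}, with $Q^\pm=\bM$. Now $S(t)$ and $n_\ga$ involve only the arcs that are counted. In case (1), we also require $\rho\ge e^{-At/2}$. By \eqref{eq:nondeg}, in each of the three cases, all the arcs with $\ga\in\Ga_t$ and $\Delta_\ga\ge\rho$ are counted when $t$ is large. So Step 3, which does not use finite type, still gives \eqref{eq:dec}.

Let $a_2$ be as in Theorem \ref{th:quant}. By Lemma \ref{le:crit} (2), the function $h^\pm_\xi$ has $\OO(\Delta^\pm(\xi)^{-a_2/2})$ critical points in $K^\pm$. We sum over dyadic ranges of $\Delta^\pm$. This shows that $\sigma_{D^\pm}$ is finite, and that $\int\Psi_\rho\,e^{\delta s}d\mu\,d\mu\,ds$ differs from the right side of \eqref{eq:smooth} by $\OO(L\rho^{a_2/2})$.

We claim that for $\ga\in\Ga_t$,
\begin{equation}\label{eq:ngamma}
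n_\ga=\OO\big(\max\{\Delta_\ga,e^{-t/8}\}^{-a_2/2}\big)\,.
\end{equation}
In case (1), if $\Delta_\ga\ge e^{-t/8}$, this follows from \eqref{eq:nondeg} and Lemma \ref{le:crit} (2). Otherwise, the counted critical points are $c\,e^{-At}$-nondegenerate, and we use Lemma \ref{le:crit} (2) with $a=a_2/(16A)$. In case (2), the numbers $n_\ga$ are bounded by Step 2. In case (3), we choose analytic patches. In the ball model of $\wM$, the action of the isometry group is semialgebraic, and so is $\cosh(c\,d)$ for a suitable $c>0$. So the critical sets of the $F_\ga$, as $\ga$ ranges over all isometries moving $o$ far enough, form a family definable in the o-minimal structure $\RR_{\rm an}$. In such a family the number of connected components is bounded \cite{DM}, hence so is $n_\ga$.

By \eqref{eq:holder}, the functions $\Delta^\pm$ vary by $\OO(e^{-t/2})$ on the shadows of $B(\ga^{\pm1}o,R)$ for $\ga\in\Ga_t$. By the shadow lemma and Theorem \ref{th:quant}, for $\rho'\ge e^{-t/8}$ we have
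$$\card\{\ga\in\Ga_t:\Delta_\ga\le\rho'\}\le Ce^{\delta t}\sum_\pm\mu\{\Delta^\pm\le2\rho'\}=\OO({\rho'}^{\,a_2}e^{\delta t})\,.$$
With \eqref{eq:ngamma}, a dyadic summation gives $R_\rho(t)=\OO(\rho^{a_2/2}e^{\delta t})$. Letting $t\to+\infty$ and then $\rho\to0$ proves \eqref{eq:smooth}, hence \eqref{eq:equi} and \eqref{eq:main}.

Under exponential mixing, the above estimates and Proposition \ref{pr:orbit} bound the error in \eqref{eq:smooth} by
$$\OO\big(L\,(\rho^{-C}e^{-\kappa_0t}+\rho^{-2}e^{-t/2}+\rho^{a_2/2})\big)\,.$$
If $\rho$ is a small power of $e^{-t}$, this is $\OO(Le^{-\kappa_1t})$ for some $\kappa_1>0$. Squeeze the characteristic function of $]-1,0]$ between functions $\phi$ of Lipschitz norm $\OO(e^{\kappa_1t/2})$ that differ from it on intervals of length $e^{-\kappa_1t/2}$. Summing over $t,t-1,\dots$ gives the error term for any $\kappa<\min\{\delta,\kappa_1/2\}$. \cqfd

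\section{Sharpness of the hypotheses}\label{s:sharp}

The first example holds in every $M$. It uses the mechanism by which a flat tangency creates arbitrarily many periodic points, as in \cite{Kal}.

\begin{prop}
Let $A:[0,+\infty[\;\to\;]0,+\infty[$ be nondecreasing and unbounded. There are a smooth embedded closed curve $D^-$ and a point $D^+$ in $M$ such that
$$\limsup_{t\to+\infty}e^{-\delta t}\card\big\{\alpha\in\Perp(t):\lambda(\alpha)\ge e^{-A(\ell(\alpha))\,\ell(\alpha)}\big\}=+\infty\,.$$
\end{prop}

\dem Let $D^+$ be the image of $o$. Choose $\ga_i\in\Ga$ with $\ga_io\to\xi\in\bM$, and let $\ell_i=\ell_{\ga_i}$. Take coordinates $(z_1,\dots,z_n)$ centred at $o$ with $z_n=\beta_\xi$. By Lemma \ref{le:split}, the functions $F_i=d(\cdot,\ga_io)-\ell_i$ converge smoothly to $z_n$. Let
$$\eps_i=e^{-A(\ell_i)\ell_i},\qquad k_i=e^{2\delta\ell_i},\qquad w_i(s)=\eps_i(1+\sin k_is)\,.$$
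Since $A$ is unbounded, $w_i\to0$ in $C^\infty$. By the implicit function theorem, on a fixed interval around $0$ there are functions $y_i\to0$ in $C^\infty$ with $F_i(s,0,\dots,0,y_i(s))=w_i(s)$.

Choose smooth functions $\chi_i$ with disjoint supports accumulating only at $0$, such that $\chi_i=1$ on an interval $I_i$. Replacing $(\ga_i)$ by a subsequence, we may assume that $\|\chi_iy_i\|_{C^i}\le2^{-i}$ and $|I_i|\ge e^{-\delta\ell_i/2}$. Then $s\mapsto(s,0,\dots,0,\sum_i\chi_iy_i(s))$ is a smooth arc. We complete a small piece of it around $s=0$ into an embedded closed curve $D^-$.

Over $I_i$, the distance to $\ga_io$ is $\ell_i+w_i$. It has at least $|I_i|k_i/\pi-1\ge c\,e^{3\delta\ell_i/2}$ critical points. For large $i$, the corresponding arcs have length in $[\ell_i,\ell_i+2]$ and satisfy $\lambda(\alpha)\ge c\,\eps_ik_i^2\ge\eps_i\ge e^{-A(\ell(\alpha))\ell(\alpha)}$. \cqfd

\begin{prop}
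There are a convex cocompact hyperbolic $3$-manifold, an immersed torus $D^-$ of finite type and a point $D^+$ for which Equation \eqref{eq:main} fails.
\end{prop}

\dem Let $\Ga$ be a torsion-free cocompact Fuchsian group acting on $\mathbb H^3$, preserving a plane $P$ and each of its sides. Let $L$ be a line orthogonal to $P$. Identify a plane containing $L$ with the upper halfplane $\{z=x+iy\}$, so that it meets $P$ in the imaginary axis and $L$ is the unit half-circle. Choose a smooth closed curve $c$ in $\{|z|>1\}$ with the following properties. The function $\beta_0|_c$ is Morse. The function $\beta_\infty|_c$ has exactly one degenerate critical point, near which $c$ has equation $y=y_0+(x-x_0)^3$. Let $D^-$ be obtained by rotating $c$ around $L$.

For a finite or ideal point off $L$, the critical points on this torus of its distance or Busemann function lie in the plane containing $L$ and that point. They are nondegenerate in the direction of rotation. As $\Lambda\Ga=\partial_\infty P$, the torus has finite type.

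Let $p\notin P$, and let $p'$ be its mirror image in $P$. After a rotation around $L$, the points $\ga p$ and $\ga p'$ become $Re^{i\theta}$ and $Re^{i(\pi-\theta)}$. Here $R\to+\infty$ as $\ga\to\infty$, and $\theta$ is fixed, say with $\cos\theta>0$. In every $C^k$ norm on compact sets,
$$\log\cosh d(z,Re^{i\theta})={\rm const}-\log y-\frac{2x\cos\theta}R+\OO(R^{-2})\,.$$
Along $c$ near $x_0$, the derivative is $-3(x-x_0)^2/y-2R^{-1}\cos\theta+\OO(R^{-2})$. For large $R$, it has no zero there for $\ga p$, and at least two for $\ga p'$. The other critical points are nondegenerate. They persist for both $\ga p$ and $\ga p'$, with lengths differing by $o(1)$.

Since $\delta=1$, Proposition \ref{pr:orbit} gives $c_0>0$ such that $\N_{D^-,p'}(t+\eps)\ge\N_{D^-,p}(t)+c_0e^t$ for every $\eps>0$ and all large $t$. But $\mu_p=\mu_{p'}$, so Equation \eqref{eq:main} predicts the same limit for $p$ and $p'$. It fails for at least one of them. \cqfd

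\section{Explicit constants in hyperbolic manifolds}

Let $M$ be real hyperbolic with finite volume, and let $\mu_z$ be the spherical measure seen from $z$. Then $\delta=n-1$ and $\|\mBM\|=2^{n-1}\Vol(\mathbb S^{n-1})\Vol(M)$ by \cite[\S 6]{PP1}. For a compact submanifold $D$, with shape operator $S_v$ in the normal direction $v$, let
$$\tau(D)=\int_{\nu D}|\det({\rm Id}-S_v)|\,d\Vol(v)\,.$$
The measure here is locally the product of the volume of $D$ and that of the normal spheres. Up to normalisation, $\tau(D)$ is the total absolute horospherical curvature of \cite{BIR}.

\begin{coro}
If $D^\pm$ are compact submanifolds of finite type, then
$$\lim_{t\to+\infty}e^{-(n-1)t}\N_{D^-,D^+}(t)=\frac{\tau(D^-)\,\tau(D^+)}{2^{n-1}(n-1)\Vol(\mathbb S^{n-1})\Vol(M)}\,.$$
If $M$ is closed, the same formula counts the isolated common perpendiculars between any two compact real analytic submanifolds.
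\end{coro}

\dem By Theorems \ref{th:count} and \ref{th:all} (3), it suffices to prove that $\|\sigma_D\|=\tau(D)$. Fix $v\in\nu D$ and identify $\bM$ with the unit sphere at $\pi v$. In a parallel frame, a normal Jacobi field $J$ along the ray of $v$ equals $\frac12e^t(J(0)+J'(0))+\OO(e^{-t})$. It therefore moves the endpoint $v_+$ with velocity $J(0)+J'(0)$. So the differential of $v\mapsto v_+$ is ${\rm Id}-S_v$ along $D$, and the identity along the normal sphere. The area formula gives $d\sigma_D=|\det({\rm Id}-S_v)|\,d\Vol$. \cqfd

For a curve in a surface, $|1-k|+|1+k|=2\max\{1,|k|\}$, which gives Equation \eqref{eq:curves}. Closed minimal surfaces $D^\pm$ in a closed hyperbolic $3$-manifold are real analytic. If their principal curvatures have absolute value $k_\pm$, the constant in the corollary is
$$\frac1{8\pi\Vol(M)}\int_{D^-}|1-k_-^2|\int_{D^+}|1-k_+^2|\,.$$

\end{document}
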